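\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cvr}{c_{V,\mathrm{r}}}
\newcommand{\cer}{c_{E,\mathrm{r}}}

\title{Cops and Robber -- When One Cop Captures\\ but Many Cannot Surround}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the surrounding versions of Cops and Robber, the cops must occupy all neighbors, or all incident edges, of the robber's vertex. Jungeblut, Schneider and Ueckerdt showed that this may take arbitrarily many cops on graphs of maximum degree~$3$ on which two cops can capture the robber.

We settle the remaining case of graphs on which a single cop can capture him. Their surrounding cop numbers are bounded if the maximum degree is at most~$6$, and unbounded if it is~$7$. This determines all bounds on the classical cop number and the maximum degree that force bounded surrounding cop numbers. In every unbounded case we construct graphs on at most $n$ vertices that require $\Omega(\sqrt n/\log^3 n)$ cops.
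\end{abstract}

\section{Introduction}

In \emph{Cops and Robber}, a team of cops pursues a robber on a finite connected graph~$G$. First the cops and then the robber choose their starting vertices. The two sides then alternate, and in a turn every piece of the active side may stay or traverse one edge. The \emph{cop number} $c(G)$ is the least number of cops that can \emph{capture} the robber, i.e., get one cop onto his vertex. If $c(G)=1$, then $G$ is \emph{cop-win}.

Jungeblut, Schneider and Ueckerdt~\cite{JSU} compare four versions in which the robber has to be \emph{surrounded} instead.
\begin{description}
\item[Vertex Versions.] The cops win once they occupy every neighbor of the robber's vertex. In the \emph{restrictive} version, the robber may not end a turn on a cop. The corresponding cop numbers are $c_V(G)$ and $\cvr(G)$.
\item[Edge Versions.] The cops stand on edges, move between edges with a common endpoint, and win once they occupy every edge at the robber's vertex. In the \emph{restrictive} version, he may not traverse an occupied edge. The corresponding cop numbers are $c_E(G)$ and $\cer(G)$.
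\end{description}
They prove that these four \emph{surrounding cop numbers} satisfy
\begin{equation}\label{eq:four}
\tfrac12\cvr(G)\;\le\; c_V(G),\,c_E(G),\,\cer(G)\;\le\;\Delta(G)^2\,\cvr(G),
\end{equation}
so we may concentrate on $\cvr$. Crytser, Komarov and Mackey~\cite{CKM} had conjectured that $\cer(G)\le c(G)\Delta(G)$. The main theorem of~\cite{JSU} refutes this: the surrounding cop numbers are unbounded on graphs with $c(G)=2$ and $\Delta(G)=3$.

That construction needs its second cop, so it says nothing about cop-win graphs. It also uses $\Omega(k^5)$ vertices to defeat $k$ cops, and thus gives a lower bound of order $n^{1/5}$ in terms of the number $n$ of vertices.

\subsection{Our Results}

Our main result covers every combination of cop number and maximum degree.

\begin{theorem}\label{thm:main}
Let $k,\Delta\ge1$. The surrounding cop numbers are bounded on the class of connected graphs $G$ with $c(G)\le k$ and $\Delta(G)\le\Delta$ if and only if
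\[
\Delta\le2\qquad\text{or}\qquad k=1\text{ and }\Delta\le6 .
\]
In all other cases the class contains, for every large $n$, a graph on at most $n$ vertices whose four surrounding cop numbers are $\Omega(\sqrt n/\log^3n)$. For $k\ge2$, this improves to $\Omega(\sqrt n/\log^2n)$.
\end{theorem}

In particular, even on cop-win graphs no function of $\Delta(G)$ bounds $\cer(G)$. The positive part of Theorem~\ref{thm:main} holds for a larger class. Cycle spaces are taken over $\mathbb F_2$.

\begin{theorem}\label{thm:six}
There is a constant that bounds $\cvr(G)$ for all connected graphs $G$ with $\Delta(G)\le6$ whose cycle space is generated by triangles.
\end{theorem}

Our examples have diameter $O(\log^2n)$. For such graphs the exponent $1/2$ is optimal, as a small change to an argument of Erde~\cite{Erde} shows.

\begin{proposition}\label{prop:diam}
For fixed $\Delta$, every connected graph $G$ with $n\ge2$ vertices, diameter $D$ and $\Delta(G)\le\Delta$ has $\cvr(G)=O(D\sqrt n\log n)$.
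\end{proposition}

\subsection{Related Work}

Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Q} characterized the cop-win graphs. Say that $v$ \emph{dominates} a vertex $w\ne v$ if $N[w]\subseteq N[v]$. A graph is cop-win if and only if it can be built from a single vertex by repeatedly adding a dominated vertex. Aigner and Fromme~\cite{AF} introduced the cop number and the technique of guarding shortest paths.

Meyniel's conjecture asserts that $c(G)=O(\sqrt n)$. Hosseini, Mohar and Gonzalez Hermosillo de la Maza~\cite{HMG} found subcubic graphs with $c(G)\ge n^{1/2-o(1)}$. Theorem~\ref{thm:main} reaches this exponent for surrounding while the classical cop number stays at $1$ or~$2$. Erde~\cite{Erde} recently proved $c(G)=O(n^{3/4}\log n)$ by way of the analogue of Proposition~\ref{prop:diam} for $c(G)$.

The parameter $\cvr$ is due to Burgess et al.~\cite{B}, and Bradshaw and Hosseini~\cite{BH} showed that it is at most $7$ on planar graphs. Pra{\l}at~\cite{P} studied $\cer$ on random graphs. A degree threshold is also known for cops on the faces of a plane graph: boundedly many suffice if and only if $\Delta\le4$~\cite{HJUZ}. We know of no earlier result on whether the surrounding cop numbers of cop-win graphs are bounded in terms of the maximum degree.

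\subsection{Outline of the Paper}

Section~\ref{sec:upper} contains the upper bounds. In Section~\ref{sec:butterfly} we give an escape strategy for the robber and apply it to subcubic graphs with cop number at most~$2$. Section~\ref{sec:seven} constructs the cop-win graphs of maximum degree~$7$ and completes the proof of Theorem~\ref{thm:main}.

\section{Strategies for the Cops}\label{sec:upper}

Theorem~\ref{thm:six} applies to all cop-win graphs of maximum degree at most~$6$. Indeed, if $v$ dominates $w$, then adding triangles $vwx$ to an even subgraph removes all its edges $wx$ with $x\neq v$. By parity, $vw$ is then absent too. So by induction, triangles generate the cycle space of every cop-win graph.

The intuition behind Theorem~\ref{thm:six} is that degree at most $6$ means nonnegative curvature. We show that $G$ becomes planar after local changes. The cops cannot simply play on that planar graph, as the robber might use a deleted edge to jump over a guarded path. We therefore also show that suitable shortest paths come close to only boundedly many changes.

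\subsection{A Curvature Inequality}

A \emph{complex} is a connected graph $H$ with $\Delta(H)\le6$, together with a basis of its cycle space consisting of triangles, called \emph{faces}. The \emph{link} of $v$ is the graph on $N(v)$ with an edge $xy$ for each face $vxy$. An edge is \emph{heavy} if it lies in at least three faces. A vertex is \emph{deficient} if its degree is at most~$5$, and \emph{flat} if its closed neighborhood contains no deficient vertex.

For $U\subseteq V(H)$, let $N(U)=N[U]\setminus U$, let $\beta(U)$ count the edges leaving $U$, and put
\[
\kappa(U)=\#\{\text{deficient vertices in }U\}+2\cdot\#\{\text{heavy edges in }H[U]\}.
\]
We call $U$ connected if $H[U]$ is. The first part of the next lemma is a form of the combinatorial Gauss--Bonnet formula.

\begin{lemma}\label{lem:curv}
Let $U$ be a connected set in a complex, and let all vertices of $N[U]$ have $2$-connected links.
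\begin{enumerate}
\item[(a)] We have $\kappa(U)\le6+\beta(U)-2|N(U)|$.
\item[(b)] If $\kappa(U)\ge7$, then $\beta(U')<\beta(U)$ for some connected $U'$ with $U\subseteq U'\subseteq N[U]$.
\item[(c)] If all vertices within distance $\beta(U)+1$ of $U$ have $2$-connected links, then $\kappa(U)\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\beta=\beta(U)$. Let $H[U]$ have $e$ edges, $h$ of them heavy, and let $t_i$ count the faces with exactly $i$ vertices in $U$. Each edge of $H[U]$ lies in at least two faces, so $2e+h\le3t_3+t_2$. Faces are linearly independent. Applying this in $H[U]$, and in the graph formed by all edges meeting $U$, gives
\[
t_3\le e-|U|+1,\qquad t_3+t_2\le e+\beta-|U|-|N(U)|+1 .
\]
Hence $h\le e-3|U|+3+\beta-|N(U)|$. At most $6|U|-2e-\beta$ vertices of $U$ are deficient, and (a) follows.

(b) For $y\in N(U)$, let $d_y$ count its neighbors in $U$. If some $d_y\ge4$, take $U'=U\cup\{y\}$. Otherwise take $U'=N[U]$. If $y\in N(U)$ has a neighbor outside $U'$, then in the link of $y$ the vertices of $N(U)$ separate that neighbor from the vertices of $U$. So $y$ has at least two neighbors in $N(U)$. In any case, $y$ has at most $4-d_y$ neighbors outside $U'$. Therefore $\beta(U')\le4|N(U)|-\beta$, which is less than $\beta$ by~(a).

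(c) As $\kappa$ is monotone, we could otherwise apply (b) $\beta+1$ times.
\end{proof}

\subsection{Removing the Heavy Edges}

\begin{lemma}\label{lem:reduce}
There is a constant $\lambda\geq 1$ such that for every graph $G$ as in Theorem~\ref{thm:six} there are a complex $H$ without heavy edges and a surjection $\pi\colon V(G)\to V(H)$ with the following properties.
\begin{enumerate}
\item[(i)] Every vertex of $H$ has at most three preimages.
\item[(ii)] For every edge $xy$ of $G$, we have $\dist_H(\pi(x),\pi(y))\le\lambda$.
\item[(iii)] Every flat vertex $v$ of $H$ has a single preimage $x$, and $\pi(N_G(x))=N_H(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $G$ into a complex by choosing a basis of triangles. We use three reductions.
\begin{enumerate}
\item[(R1)] If an edge lies in exactly one face, delete the edge and the face.
\item[(R2)] If the link of $v$ contains a triangle $uab$, where $a$ and $b$ have degree $2$ in the link, delete the edges $va,vb$ and replace the faces $vua,vab,vbu$ by their sum $uab$.
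\item[(R3)] If $K$ is a triangle with $|N(K)|\le6$ and no deficient vertex in $N[K]$, contract $K$ and merge parallel edges. The images of the faces generate the new cycle space. Choose a basis among them.
\end{enumerate}
Each reduction yields a complex. An edge can become heavy only in (R3), and only if it is incident with the contracted vertex.

In (R3), twelve edges leave $K$, so some neighbor of the new vertex becomes deficient. Deficient vertices stay deficient and are never contracted. Thus the new vertex keeps a deficient neighbor or becomes deficient itself. It is never flat and never contracted again. Hence (i) and (iii) hold after any sequence of reductions, where $\pi$ is the quotient map.

\emph{Claim. If $z$ is incident with a heavy edge, then (R1) or (R2) applies within distance $100$ of~$z$, or (R3) applies to a triangle containing $z$.}

Suppose that neither (R1) nor (R2) applies there. The edges in no face are bridges. Discard them and work in the component of $z$. Every link within distance $100$ of $z$ now has minimum degree at least~$2$. If such a link were not $2$-connected, it would have two end-blocks, each on at least three vertices and sharing at most one. One of them would be a triangle allowing (R2). So these links are $2$-connected.

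A $2$-connected graph cannot have exactly one vertex of degree at least~$3$. Thus no vertex within distance $100$ of $z$ is incident with exactly one heavy edge. Consider the component of $z$ in the graph of heavy edges. If it had four or more edges, we would find a connected set $U\ni z$ with $|U|\le5$ and $\kappa(U)\ge8$, contradicting Lemma~\ref{lem:curv}(c). So it is a triangle $K$, and $\kappa(K)\ge6$. As $|N[K]|\le15$, Lemma~\ref{lem:curv}(c) gives $\kappa(N[K])\le6$. Hence $N[K]$ contains no deficient vertex, and in particular meets no discarded edge. Now $\beta(K)=12$, and Lemma~\ref{lem:curv}(a) gives $|N(K)|\le6$. This proves the claim.

To \emph{process} a vertex $x$ of $G$, apply the reductions given by the claim until $\pi(x)$ is incident with no heavy edge. The fibers of $\pi$ are cliques, so all edges involved come from a ball of bounded radius around $x$ in $G$. In particular, only $O(1)$ reductions occur. New heavy edges arise only at $\pi(x)$ and are gone at the end. So once every vertex has been processed, no heavy edge remains.

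To obtain (ii), color $V(G)$ with $O(1)$ colors so that the balls around vertices of the same color are disjoint, and process one color class after another. Whenever an edge is deleted, its ends remain joined by a path of length $2$ inside the ball. Hence each color class increases distances by at most a constant factor.
\end{proof}

\subsection{Shortest Paths in Triangulated Discs}

A \emph{disc} is a $2$-connected plane graph $B$ with $\Delta(B)\le6$ whose inner faces are triangles. With these faces it is a complex, and the link of every vertex off its outer cycle $C$ is a cycle. Let $B^+$ arise from $B$ by joining any two non-flat vertices at distance at most~$\lambda$.

\begin{lemma}\label{lem:path}
Let $B$ be a disc, let $B\subseteq B'\subseteq B^+$, and let $P$ be a shortest path in $B'$ from $C$ to some vertex. Then only $O(1)$ non-flat vertices of $B$ lie within $B$-distance $\lambda$ of $P$.
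\end{lemma}

The idea is that seven deficient vertices near a piece of $P$ let us thicken this piece while its boundary shrinks. The boundary soon becomes too short to run along both sides of the piece. This reveals a small edge cut, behind which there is little curvature.

\begin{proof}
The \emph{level} of a vertex is its distance from $C$ in $B'$. All other notions refer to $B$. Write $P=p_0\dots p_m$, where $p_i$ has level $i$. Put $\mu=\lambda+1$, and call $i$ \emph{special} if some deficient vertex is within distance $\mu$ of $p_i$. It suffices to bound the number of special indices.

For $i\ge1$, let $W_i$ be a union of shortest paths in $B$ from $p_i$ to $p_{i-1}$ and to each deficient vertex within distance $\mu$. Its vertices are within distance $\mu$ of $p_i$. If $i$ is not special, then $W_i$ is a single edge. One deficient vertex makes at most $2\mu+1$ indices special. So for $k=7(2\mu+1)$, the graphs $W_i$ of any $k$ special indices together contain at least seven deficient vertices.

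Let $s$ be a large constant. The implicit constants below do not depend on~$s$. We may assume that at least $k$ indices $i\ge s$ are special. Let $t$ be the $k$-th of them. We show that fewer than $k$ special indices exceed $t$, which gives the bound $s+2k$. Assume $t<m$.

The set $U_0=V(W_s\cup\dots\cup W_t)$ is connected and has $\kappa(U_0)\ge7$. Moreover,
\[
\beta(U_0)\le4|U_0|+2\le4(t-s)+O(1).
\]
For large $s$, we can apply Lemma~\ref{lem:curv}(b) $O(1)$ times while staying away from $C$. We obtain a set $U\supseteq U_0$, within distance $O(1)$ of $U_0$, such that
\begin{equation}\label{eq:short}
\beta(U)<4(t-s-2\mu).
\end{equation}
Call a face \emph{mixed} if it has vertices both inside and outside $U$. Each mixed face contains two edges leaving $U$, and each such edge is in two faces. So there are exactly $\beta(U)$ mixed faces.

For $i\ge1$, consider the edges between levels $i$ and $i+1$. Each lies in two faces, and each face contains none or two of them. They therefore split into cyclic sequences, called \emph{rings}, in which consecutive edges share a face. Each step along a ring changes either the lower or the upper endpoint. Suppose that a ring contains an edge inside $U$ and an edge disjoint from~$U$. Going around it, each of the two endpoints leaves and re-enters $U$, so four faces of the ring are mixed. By~\eqref{eq:short}, there is an $i$ with $s+\mu\le i<t-\mu$ for which no ring is of this kind.

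For this $i$, let $Z$ be the union of the rings that contain an edge inside $U$. All edges of $Z$ meet~$U$. Since $U$ lies within bounded distance of $P$, it has $O(1)$ vertices on each level. Hence $|Z|=O(1)$. Also, $Z$ meets every face, and thus every closed walk, an even number of times.

The connected graph $W_{t+1}\cup\dots\cup W_m$ lies above level $i+1$. Let $A$ be its component in $B-Z$. All edges of $W_1\cup\dots\cup W_m$ between levels $i$ and $i+1$ lie inside $U_0$, and hence in $Z$. So some walk from $p_m$ to $p_0$ meets $Z$ an odd number of times, and therefore every such walk does. It follows that $A$ is disjoint from $C$. Only edges of $Z$ leave $A$, so $\beta(A)=O(1)$ and $\dist(A,C)\ge s$. For large $s$, Lemma~\ref{lem:curv}(c) gives $\kappa(A)\le6$. Thus fewer than $k$ special indices exceed~$t$.
\end{proof}

\subsection{Graphs of Maximum Degree Six}

We use three known facts.
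\begin{enumerate}
\item[(F1)] If a basis of cycles of a $2$-connected graph covers every edge at most twice, then it is the set of inner faces of a plane embedding (MacLane; see~\cite[Section~2.4]{MT}).
\item[(F2)] A plane triangulation with a rooted spanning tree has a tree-decomposition in which each bag is the union of three tree paths to the root (see~\cite{Epp}).
\item[(F3)] In the restrictive vertex version, three cops can \emph{guard} a shortest path: after finitely many turns, the robber can no longer end a turn on it~\cite[Section~2]{BH}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take $H$ and $\pi$ from Lemma~\ref{lem:reduce}. By (F1), every $2$-connected block $B$ of $H$ is a disc. Join a new root to its outer cycle $C$, apply (F2) to a breadth-first search tree, and delete the root again. This gives a tree-decomposition of $B$ in which each bag consists of at most three shortest paths from $C$. Combining these with one bag per bridge, we obtain a tree-decomposition of $H$.

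For $x\in V(G)$, let $R_x=\{\pi(x)\}$ if $\pi(x)$ is flat in $H$. Otherwise, let $R_x$ be the ball of radius $\lambda$ around $\pi(x)$ in $H$. These sets are connected. By (ii) and (iii), $R_x$ and $R_y$ intersect or are adjacent whenever $xy\in E(G)$. So replacing each bag $S$ by $S'=\{x\mid R_x\cap S\ne\emptyset\}$ gives a tree-decomposition of $G$.

We claim that every $S'$ is covered by $O(1)$ shortest paths of $G$, where single vertices count as paths. For a bridge, $|S'|=O(1)$. So let $S$ belong to a disc $B$, and let $\pi_B(x)$ be the vertex of $B$ closest to $\pi(x)$. A vertex that is flat in $B$ is flat in $H$ and is no cut vertex of $H$. Hence, if $x\in S'$ and $\pi(x)$ is not a flat vertex of $B$ in $S$, then $\pi_B(x)$ is non-flat in $B$ and within distance $\lambda$ of both $S$ and $\pi(x)$. By Lemma~\ref{lem:path} with $B'=B$, there are only $O(1)$ such $x$.

It remains to cover the preimages of the flat vertices on a shortest path $P$ in $B$ from $C$ to a vertex~$v$. Let $g=\dist_{B^+}(C,\cdot)$. By Lemma~\ref{lem:path} with $B'=B^+$, a shortest path from $C$ to $v$ in $B^+$ has only $O(1)$ edges outside $B$. So $P$ has length at most $g(v)+O(1)$, and $g$ increases along all but $O(1)$ edges of $P$. As $P$ has $O(1)$ non-flat vertices, its flat vertices split into $O(1)$ subpaths along which $g$ increases in every step. By (iii), these subpaths lift to paths in $G$. By (ii) and (iii), $\pi_B$ maps adjacent vertices of $G$ to equal or adjacent vertices of $B^+$. Thus $g\circ\pi_B$ changes by at most $1$ along each edge of $G$, and the lifted paths are shortest paths. This proves the claim.

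By (F3), a team of $O(1)$ cops can guard a bag. This confines the robber to one branch of the decomposition tree. A second team then guards the next bag in that branch, which releases the first team, and so on. Eventually the robber has no legal move, so he is surrounded.
\end{proof}

\subsection{Graphs of Small Diameter}

The following proof is Erde's~\cite{Erde}, except that our cop must reach a vertex before the robber does. Walks may pause, and logarithms are binary. For a random walk $R_0,\dots,R_T$ with an arbitrary distribution, consider the conditional mutual information $\gamma_{s,t}=I(R_s;R_t\mid R_{<s})$. The chain rule gives $\sum_s\gamma_{s,t}\le\log n$.

Let $-1\le s_0\le s_1\le T$, and let $\tau_{s_0},\dots,\tau_{s_1}\in\{0,\dots,T\}$ satisfy $|\tau_{s+1}-\tau_s|\le1$ and $\tau_{s_1}=s_1$. Erde~\cite[Section~3, Lemma~3.1]{Erde} constructs a random walk $Y_{s_0},\dots,Y_{s_1}$ that pauses whenever $\tau$ does, such that
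\[
\Pr(Y_{s_1}=R_{s_1})\ge2^{-W},\qquad\text{where } W=\sum_{s_0<s\le s_1}\gamma_{s,\tau_s}.
\]
Apart from independent randomness, $Y_{s_0}$ depends only on $R_{\le s_0}$, and each later $Y_s$ only on $R_{<s}$.

\begin{proof}[Proof of Proposition~\ref{prop:diam}]
Let $T=D\lceil\log n\rceil$. For $0\le m\le2T$, choose
\[
s_0=\max\{-1,m-T-D\},\qquad s_1=\lceil m/2\rceil,\qquad\tau_s=\max\{s,\min\{T,m-s\}\}.
\]
A cop can be on $Y_{s_1}$ in round $s_1$. If $s_0=-1$, he starts on $Y_0$ and follows $Y$. Otherwise $Y$ pauses for its first $D$ steps, during which he walks to it.

As $m$ varies, a term $\gamma_{s,t}$ with $s<t<T$ occurs in $W$ at most once, and a term $\gamma_{s,T}$ with $s<T$ at most $D$ times. The term $\gamma_{0,0}$ occurs once. Each other term $\gamma_{s,s}$ occurs at most twice and is at most $\log(\Delta+1)$. So the $2T+1$ values of $W$ sum to at most $(T+D)\log n+T\log(\Delta+1)$, and one of them is at most $\frac12\log n+O(1)$.

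Thus, for any set of robber walks of length $T$, some deterministic strategy for one cop makes an $\Omega(1/\sqrt n)$ fraction of them illegal in the restrictive version. There are at most $n(\Delta+1)^T$ walks, so $O(T\sqrt n)$ greedily chosen cops make all of them illegal.
\end{proof}

\section{Butterflies and Subcubic Graphs}\label{sec:butterfly}

In both of our constructions, the robber stays inside a cubic version of the wrapped butterfly network. The rest of the graph serves to make the classical cop number small.

\subsection{Escaping in a Butterfly}

\paragraph{The Graph $F[L,\ell]$.}
Let $L\ge1$, $\ell\ge2$ and $M=2\ell L$. The elements of $\mathbb Z_M$ are \emph{positions}. For $i\in\{1,\dots,L\}$, \emph{station} $i$ is the interval $\{2i\ell-\ell,\dots,2i\ell\}$. For each $w\in\{0,1\}^L$, take a cycle on $\{w\}\times\mathbb Z_M$, called a \emph{track}. Whenever $w$ and $w'$ differ exactly in bit $i$, identify their tracks along station~$i$. The resulting graph $F[L,\ell]$ arises from a cubic multigraph $B_L$ by replacing each edge with a path of length~$\ell$. Every vertex outside station $i$ has a well-defined $i$-th bit, which is constant along walks that avoid this station.

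A copy $F$ of $F[L,\ell]$ in a graph $G$ is \emph{shielded} if there is a map $\varphi$ from the vertices within distance $M$ of $F$ to $V(F)$ that fixes $F$ and sends adjacent vertices to equal or adjacent vertices of~$F$.

\begin{lemma}\label{lem:robber}
Let $h\ge2$ and $L=2h+1$. If $G$ contains a shielded copy of $F[L,\ell]$, then $\cvr(G)\ge2^h/(4h)$.
\end{lemma}

The robber runs around the butterfly at full speed. A cop who wants to stand in his way must have anticipated his last $h$ decisions. As in~\cite{JSU}, the robber always takes the branch favored by a minority of the cops, but here the cops are weighted.

\begin{proof}
Let there be $k<2^h/(4h)$ cops. In round $t$, after the cops have moved, the robber advances in $F$ to position $t\bmod M$. He has a choice only in the rounds $t_j=2j\ell+1$, when he leaves station $j$ and decides on bit $j$ (stations and bits are indexed modulo $L$). A cop \emph{guesses} this decision if at that moment his image under $\varphi$ is defined and has the chosen value as its $j$-th bit.

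Suppose that in round $t$, with $t_J\le t<t_{J+1}$, a cop occupies the vertex that the robber wants to enter. Let $J-h<j\le J$, so that $t-t_j<2h\ell$. In rounds $t_j,\dots,t$, the image of this cop is defined, and its position lies in $[t_j,2t-t_j]$. Since $2t-t_j<2j\ell+M-\ell$, this interval avoids station~$j$. So the image had the same $j$-th bit throughout, namely the robber's. Thus the cop guessed each of the last $h$ decisions.

Let $\alpha=2-2/h$. Give a cop weight $\alpha^s$ if his current run of guessed decisions has length~$s$, and let $\Phi$ be the total weight. At each decision, the robber chooses a value guessed by at most half of the weight. The new total is at most $\alpha\Phi/2+k$. Initially $\Phi=k$, so by induction
\[
\Phi\le kh<2^h/4\le\alpha^h .
\]
Hence no cop ever guesses $h$ consecutive decisions.

To choose his starting vertex, the robber simulates $h$ decisions against the cops standing still on their initial vertices, ignoring collisions. The vertex he reaches is free, and so is every vertex he wants to enter later, even if the cops stay put. So he is never surrounded.
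\end{proof}

\subsection{Subcubic Graphs with Two Cops}

\paragraph{The Graph $S[L]$.}
Let $\ell=7$ and $M=14L$. Let $T$ be the complete binary tree of depth $L$ with a path of length $M+1$ attached to each leaf. A node of depth $d$ has a natural label in $\{0,1\}^{\min\{d,L\}}$. Properly color the edges of $T$ with three colors. Between two consecutive stations there are six positions. Split them into three consecutive pairs, called \emph{gates}, one of each color.

Take one track for each node of $T$. Along station $i$, identify the tracks of nodes of equal depth whose labels differ exactly in bit $i$. Along each gate, identify the tracks of nodes joined by an edge of that gate's color. Tracks are only identified in pairs, along disjoint intervals of at least two positions. So the resulting graph $S[L]$ is subcubic. It has $O(L^22^L)$ vertices and diameter $O(L)$.

The tracks of depth $d$ form \emph{floor} $d$. The last floor is a copy of $F[L,7]$. Vertices within distance $M$ of it lie only on tracks of depth at least $L$, so forgetting the depth shows that it is shielded.

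\begin{lemma}\label{lem:two}
For every $L\ge1$, we have $c(S[L])\le2$.
\end{lemma}

We iterate an idea from~\cite{JSU}. One cop mirrors the robber in a neighboring copy, which confines him to a forest in which the other cop can hunt him.

\begin{proof}
Suppose that all tracks through the robber's vertex have depth at least~$d$. His \emph{$d$-shadow} is the vertex with the same position on the track of the ancestor of depth $d$. It is well defined and moves like a robber in floor~$d$. A cop \emph{holds} it if he occupies it after every turn of the cops. As floor $0$ is a cycle, two cops can ensure that one of them holds the $0$-shadow.

Let one cop hold the $d$-shadow. If the robber touches floor $d$, he is captured. So assume that he does not, in which case his $(d+1)$-shadow is defined. If this shadow enters a gate where its track is identified with the parent track, then the two shadows coincide, and the same cop can hold the $(d+1)$-shadow from then on.

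Every track of floor $d+1$ has such a gate between any two consecutive stations. Removing these gates from the floor leaves a forest, since each component is a path or two paths identified along one station. If the $(d+1)$-shadow stays in one of these trees, the other cop walks there and catches it. Either way, some cop comes to hold the $(d+1)$-shadow. The robber is captured on the last floor at the latest.
\end{proof}

\section{When One Cop Captures but Many Cannot Surround}\label{sec:seven}

It remains to place a shielded butterfly in a cop-win graph of maximum degree~$7$.

\begin{lemma}\label{lem:seven}
For every $L\ge1$ there is a cop-win graph $G[L]$ with maximum degree at most $7$, with $O(L^42^L)$ vertices and diameter $O(L^2)$, that contains a shielded copy of $F[L,\ell]$ for some $\ell$.
\end{lemma}

We grow the graph by adding dominated vertices along an advancing front, much as space-time meshes are grown by tent pitching~\cite{US}. First we show how to change the shape of the front without exceeding degree~$7$. Then we turn the front into a butterfly. Finally, we advance it many times without changing its shape.

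\paragraph{Scaffolds.}
A \emph{scaffold} is a cop-win graph $G$ with $\Delta(G)\le7$ together with a subgraph~$F$, its \emph{front}. The \emph{load} of a vertex of $F$ is its degree in $G$. All loads stated below are upper bounds.

To \emph{replace} $v\in V(F)$ by $j$ vertices, we add $j$ new vertices adjacent to $v$, as well as some edges among them and from them to $N_F(v)$. The new vertices and the latter edges enter the front, and $v$ leaves it. The new vertices are dominated by $v$, so $G$ stays cop-win. A new vertex has load one more than its degree in the front. No load in the front will ever exceed $6$, and we replace $v$ by $j$ vertices only if its load is at most $7-j$. We mainly use two kinds of replacement.
\begin{itemize}
\item To \emph{renew} $v$, replace it by one vertex, again called $v$, with the same neighbors in $F$. To renew it \emph{with $i$ subdivisions}, replace it by $i+1$ vertices so that the front changes by $i$ subdivisions of edges at $v$. In both cases, the load of each former neighbor in $F$ grows by~$1$.
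\item If $N_F(v)=\{a,b,x\}$, we \emph{unzip} $v$ towards $x$ by replacing it with two vertices, one adjacent to $a,x$ and the other to $b,x$. The loads of $a$ and $b$ grow by $1$, and that of $x$ by~$2$.
\end{itemize}

Let $F$ be a subdivision of a cubic multigraph, possibly with loops. We call its vertices of degree $3$ \emph{junctions} and its subdivided edges \emph{wires}. A \emph{spring} of a wire consists of three consecutive inner vertices of load at most $3$, none adjacent in $F$ to a junction. It splits the other inner vertices into two \emph{legs}. The \emph{foot} of a leg is its vertex next to the junction. The scaffold is \emph{tidy} if
\begin{itemize}
\item every wire has a designated spring,
\item every junction has load at most $4$, and
\item all other loads are at most $5$, except that one foot at each junction may have load~$6$.
\end{itemize}
Renewing the middle vertex of a spring with two or three subdivisions turns its loads into $4,3,3,3,4$ or $4,3,3,3,3,4$. So we can \emph{stretch} a wire by $2$ or $3$ without affecting any other load.

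\paragraph{Lowering the Loads.}
Let $x_1\dots x_r$ be a leg at a junction $v$. Suppose that the foot $x_1$ has load at most $6$, and that $v,x_2,\dots,x_r$ have load at most~$5$. To \emph{flush} the leg, stretch its wire by~$3$ and let $x_{r+1}$ be the vertex after $x_r$. Then renew $x_{r+1},\dots,x_1$ in this order if $x_1$ has load at most~$5$, and in the opposite order otherwise.

Each of these vertices has load at most $6$ at its turn, and gains at most $1$ afterwards. Three of the four vertices created by the stretch remain as a spring. The leg is now longer by two, and all its loads are at most~$4$. Its foot has load $3$ unless it had load $6$ before. The load of $v$ has grown by~$1$, and the other leg of the wire has gained one vertex of load at most~$4$.

Now let $v$ be a junction of a tidy scaffold. A \emph{reset} flushes two legs at $v$, spares the third, and then renews $v$. Order the legs so that the feet have loads $(5,5,6)$, and perform resets that spare the legs in cyclic order. The loads of the feet evolve as
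\[
(5,5,6)\to(6,4,5)\to(5,5,4)\to(4,4,5)\to(5,4,4)\to(4,5,4)\to(4,4,5)\to\cdots
\]
So after six, seven or eight resets the scaffold is tidy, each leg at $v$ has at least nine vertices, and all loads on these legs are at most $4$, except for one foot of our choice with load~$5$. We call this \emph{preparing}~$v$.

\paragraph{Changing the Front.}
Let $e$ be a wire between distinct junctions $v$ and $u$. Let $a,b$ be the other legs at $v$, and $c,d$ those at $u$. A \emph{switch} at $e$ replaces $u$, $v$ and $e$ by two junctions joined by a new wire, namely $u'$ with legs $a,c$ and $u''$ with legs $b,d$. On the underlying cubic multigraph, this is a Whitehead move.

\begin{lemma}\label{lem:switch}
In a tidy scaffold, every switch can be carried out so that the result is tidy and the new wire has length $6$. If $e$ has length $r$, then $a,b$ grow by at most $r+O(1)$, the other legs of the wires at $u$ and $v$ grow by $O(1)$, and all other wires are unchanged. The number of added vertices is linear in the total length of the wires at $u$ and $v$.
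\end{lemma}

\begin{proof}
Prepare $v$ with the exceptional foot on $e$, and $u$ with the exceptional foot on $d$.

\emph{First Phase.} We move $v$ along $e$. Before each step, $v$ and the feet of $a,b$ have load $4$, the next vertex $x$ on $e$ has load at most $6$, and all later vertices of $e$, including $u$, have load at most~$4$. Renew $x$ and unzip $v$ towards $x$. Then $x$ is a junction of load $5$, and we call it $v$ from now on. The new feet of $a,b$ have load $3$, while the old feet and the next vertex on $e$ have load~$5$. If this next vertex is $u$, the phase ends. Otherwise we renew $v$, which restores the initial conditions.

\emph{Second Phase.} We proceed as follows. The column of a leg shows the load of its current foot. All other vertices of the four legs keep load at most $5$.
\begin{center}
\begin{tabular}{l|ccccc}
 & $a,b$ & $v$ & $u$ & $c$ & $d$\\\hline
initially & 3&5&5&4&5\\
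renew $u$, subdividing the edge to $c$ & 3&6&4&3&6\\
renew $v$ and the foot of $d$ & 4&4&6&3&3\\
renew $u$ & 4&5&4&4&4\\
unzip $v$ towards $u$ & 3&--&6&4&4\\
renew $u$, which now has degree $4$ in $F$ & 4&--&5&5&5
\end{tabular}
\end{center}
Now replace $u$ by two adjacent vertices: $u'$, joined to the feet of $a,c$, and $u''$, joined to the feet of $b,d$.

\emph{Third Phase.} The new wire $u'u''$ still needs a spring. The last column lists the loads of its inner vertices.
\begin{center}
\begin{tabular}{l|cccc}
 & $u',u''$ & $a,b$ & $c,d$ & new wire\\\hline
initially & 4&5&6&--\\
flush $c$ and $d$ & 5&5&4&--\\
renew $u'$, subdividing $u'u''$; renew $u''$ & 4&6&5&4\\
flush $a$ and $b$ & 5&4&5&4\\
renew the inner vertex with two subdivisions & 6&4&5&3,3,3\\
renew the middle vertex with two subdivisions & 6&4&5&4,3,3,3,4\\
renew $u'$ and $u''$ & 4&5&6&5,3,3,3,5
\end{tabular}
\end{center}
The result is tidy. Apart from the first phase, we used $O(1)$ flushes and $O(1)$ further replacements, which gives the stated bounds.
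\end{proof}

A \emph{lollipop} is a wheel with six spokes, together with a path of length $6$, its \emph{stick}, attached to a rim vertex. Its front consists of the rim and the stick. Attaching the free end of the stick to a cop-win graph gives a cop-win graph: add the stick, then the hub, and then the remaining rim vertices.

\begin{lemma}\label{lem:twin}
In a tidy scaffold, any junction $v$ can be replaced by a subdivided $K_{2,3}$ with wires of length $O(1)$, whose larger side receives the three wires of $v$, so that the result is tidy. These three wires grow by $O(1)$, all others are unchanged, and the number of added vertices is linear in their total length.
\end{lemma}

\begin{proof}
We first replace $v$ by a subdivided triangle. Prepare $v$, and take a leg $x_1x_2\dots$ with all loads at most~$4$. Renew $x_2$ and $x_5$ with two subdivisions each. This creates two triples of load~$3$. Attach a lollipop to the middle vertex of the second triple, and use the first triple as the spring between this new junction and~$v$. The scaffold is tidy, as the stick and the rim contain springs. A switch at the stick produces two parallel wires. A switch at the wire between $v$ and this pair then produces the triangle.

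Let $v_1v_2v_3$ be this triangle. Replace $v_1$ in the same way by a triangle $v_1st$, with $s$ joined to $v_2$ and $t$ to $v_3$. Switch at $sv_2$ so that the wires to $v_1$ and $v_3$ meet in one new junction $s'$, and call the other new junction $v_2$. Now $s'$ and $t$ are both joined to $v_1,v_2,v_3$. We used two lollipops and five switches, all at wires of bounded length, so the bounds follow from Lemma~\ref{lem:switch}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seven}]
\emph{First Phase.} For $j=1,\dots,L$, we construct a tidy scaffold whose front is a subdivision of $B_j$ with wires of length $O(j)$. The multigraph $B_1$ consists of three parallel edges. We obtain it from two lollipops with a common stick by a switch at the stick.

Call an edge of $B_j$ \emph{closing} if it leads from station $j$ forward to station~$1$. Then $B_{j+1}$ arises from two copies of $B_j$ by identifying the two copies of each closing edge along a middle segment. To imitate this, apply Lemma~\ref{lem:twin} to every junction $v$. Name the two sides of its $K_{2,3}$ as $\{v^0,v^1\}$ and $\{v_e\mid e\ni v\}$. Each edge $e=uv$ of $B_j$ is now represented by a wire $u_ev_e$.

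If $e$ is closing, this is already the desired shape. Otherwise, switch at $u_ev_e$ so that the wires to $u^0$ and $v^0$ meet, as do those to $u^1$ and $v^1$. Prepare the two new junctions, and drop the wire between them from the front. This leaves wires $u^0v^0$ and $u^1v^1$, and the scaffold is tidy. For different edges $e$, these steps involve disjoint sets of five wires, four of which have bounded length.

So the maximum wire length grows by $O(1)$ from $j$ to $j+1$. As $B_j$ has $O(j2^j)$ edges, this stage adds $O(j^22^j)$ vertices, all within distance $O(j)$ of the previous front. After the last stage, prepare all junctions and stretch all wires to a common length $\ell=O(L)$. Now the front is $F[L,\ell]$, and $G$ has $O(L^22^L)$ vertices and diameter $O(L^2)$.

\emph{Second Phase.} Mark the middle vertex of each spring. At this point, all loads are at most~$5$, the marked vertices have load at most~$3$, and every junction has a neighbor in $F$ of load at most~$4$. The following \emph{round} renews every vertex of the front and restores these conditions.

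For each junction $v$ with neighbors $a,b,c$ in $F$, where $c$ has load at most $4$, renew $v,a,b,v,c$ in this order. Then renew the remaining vertices of each wire, from both ends towards the marked vertex, which comes last. Every vertex has load at most $6$ at its turn. Afterwards $v,a,b$ have load $5$, the marked vertices have load $3$, and all others have load~$4$.

Perform $M+1$ rounds, where $M=2\ell L=O(L^2)$, and let $G[L]$ be the resulting graph. It has $O(L^42^L)$ vertices and diameter $O(L^2)$. Count the first phase as round~$0$. Adjacent vertices are created in equal or consecutive rounds. So every vertex within distance $M$ of the final front was created in the second phase. Map it to the vertex of the final front that arises from it by renewals. This sends adjacent vertices to equal or adjacent vertices of the front, which is therefore shielded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
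By~\eqref{eq:four}, it suffices to consider $\cvr$. A connected graph with $\Delta(G)\le2$ is covered by two shortest paths, so (F3) applies. The case $k=1$ and $\Delta\le6$ follows from Theorem~\ref{thm:six}.

Otherwise, either $k\ge2$ and $\Delta\ge3$, or $k=1$ and $\Delta\ge7$. By Lemmas~\ref{lem:two} and~\ref{lem:seven}, the class then contains all graphs $S[L]$ or all graphs $G[L]$, respectively. They have $O(L^22^L)$ and $O(L^42^L)$ vertices. For odd $L\ge5$, Lemma~\ref{lem:robber} shows that both require $\Omega(2^{L/2}/L)$ cops. Choosing $L$ odd with $2^L=\Theta(n/\log^2n)$ and $2^L=\Theta(n/\log^4n)$, respectively, gives the claimed bounds.
\end{proof}

\section{Conclusion}

We determined exactly when bounds on the classical cop number and the maximum degree imply a bound on the surrounding cop numbers. For cop-win graphs, the behavior changes from constant to at least $n^{1/2-o(1)}$ between maximum degree $6$ and~$7$.

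Two quantitative questions remain open. First, the constant that our proof of Theorem~\ref{thm:six} yields is enormous, and we do not know its best value. Second, Proposition~\ref{prop:diam} matches our lower bounds up to logarithmic factors only for graphs of polylogarithmic diameter. We do not know whether cop-win graphs of bounded degree and larger diameter can require $n^{1/2+\varepsilon}$ cops to surround the robber.

\end{document}
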